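# On ideal families of pairing-friendly elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete family of pairing-friendly elliptic curves gives the field size, the trace and the order of a subgroup as polynomials $q,t,r$ in one variable. It is *ideal* if $\rho=\deg q/\deg r$ equals $1$. The only known ideal family of ordinary curves is that of Barreto and Naehrig. Work of Okano and of Sha raised the question of whether an ideal family can have a cyclotomic polynomial as its $r$, and ruled this out in special cases.

We prove that no cyclotomic family is ideal. More generally, we show that the Barreto–Naehrig family is, up to substitution, the only ideal family in which the roots of $r$ lie on a circle. This holds for every embedding degree and discriminant, and for abelian varieties of every dimension. We also prove that every cyclotomic family of embedding degree $k$ has $\rho\ge 1+1/(16\varphi(k))$, which is best possible up to the constant.

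## 1 Introduction

A complete family of elliptic curves is a list of polynomials whose values are the parameters of curves with a prescribed embedding degree and a prescribed field of complex multiplication. We write $\Phi_k$ for the $k$-th cyclotomic polynomial.

**Definition 1.** Let $k,D$ be positive integers with $D$ squarefree. A *complete family* with embedding degree $k$ and discriminant $D$ is a triple $(t,r,q)$ of polynomials in $\mathbb Q[x]$, with $r$ irreducible and $q$ nonconstant, such that:

1. $4q=t^2+Dy^2$ for some $y\in\mathbb Q[x]$;
2. $r$ divides both $q+1-t$ and $\Phi_k(q)$;
3. $t$ and $q$ are coprime;
4. $q$ takes an integer value at some rational number.

Its *$\rho$-value* is $\rho=\deg q/\deg r\ge1$. The family is *ideal* if $\rho=1$.

Condition 3 says that the family is ordinary. It excludes supersingular triples such as $(-x,\,x^2+x+1,\,x^2)$. The usual definition [FST10] replaces condition 4 by the stronger requirement that $q$ be a power of a polynomial that represents primes. We do not need this requirement. From now on, "family" means complete family.

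The $\rho$-value compares the size of the base field with the size of the subgroup used in a protocol, so an ideal family wastes only a bounded number of bits. One such family is known. It was found by Barreto and Naehrig [BN05], has $k=12$ and $D=3$, and is given by
$$
t=6x^2+1,\qquad r=36x^4+36x^3+18x^2+6x+1,\qquad q=36x^4+36x^3+24x^2+6x+1. \tag{1}
$$

Most other families come from the method of Barreto, Lynn, and Scott [BLS02] and of Brezing and Weng [BW05], which starts from a choice of $r$.

**Definition 2.** A family is *cyclotomic* if $r$ is a constant multiple of $\Phi_N$ for some $N$. It is *circular* if all complex roots of $r$ lie on one circle or line.

Cyclotomic families are circular, and so are the best-known non-cyclotomic ones. In (1) the roots of $r$ have absolute value $1/\sqrt6$. The families of Kachisa, Schaefer, and Scott [KSS08] with $k=16$ and $k=18$ use $x^8+48x^4+625$ and $x^6+37x^3+343$, whose roots have absolute values $\sqrt5$ and $\sqrt7$. Gasnier and Guillevic [GG25] generalize these by taking $r$ to be the minimal polynomial of $\alpha\zeta$, with $\alpha$ imaginary quadratic and $\zeta$ a root of unity. All such families are circular.

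This leads to the question: *can these constructions give a second ideal family, or come arbitrarily close to one?*

Even the cyclotomic case was open. Okano [Oka12] showed that $\rho\neq1$ when $r=\Phi_k$ and $k$ is a prime or twice a prime, and in some further cases where $t-1$ is a monomial. Sha [Sha14] proved lower bounds on $\rho$ when $r=\Phi_k$ and $k$ has at most one odd prime factor. He offered these as evidence that no cyclotomic family is ideal. He also noted that his method depends on the explicit shape of these $\Phi_k$, and that extending either the bounds or the non-idealness to general $r=\Phi_N$ might be difficult. For arbitrary $r$, Okano [Oka16] ruled out ideal families with $k=3,4,6$ and obtained partial results for $k=8,12$.

### 1.1 Overview of results

We settle the cyclotomic case, and classify the ideal families in the larger circular class. None of the results restricts $k$, $D$ or $\deg r$.

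1. We show that in an ideal circular family the trace is determined by the circle. It follows that there is no ideal circular family of ordinary abelian varieties of dimension at least $2$. See Section 3.

2. We prove that every ideal circular family of elliptic curves comes from (1) by a substitution $x\mapsto a(x-x_0)^d$. In particular, *no cyclotomic family is ideal*. See Section 4.

3. We prove that every cyclotomic family satisfies $\rho\ge1+1/(16\varphi(k))$. Thus, for fixed $k$, one cannot approach $\rho=1$ by varying $N$ and $D$. For $D=3$ we obtain a sharper bound, which the known families attain for $k=8,9,12,24,27,32,48$. See Section 5.

### 1.2 Open problems

1. Is there an ideal family that is not circular? Our argument uses reflection in the circle, and says nothing about this case.

2. Can one classify the circular *sparse* families with $\rho=1$? These have only infinitely many integer solutions to $4q(x)=t(x)^2+Dy^2$, in place of a polynomial identity. They include the families of [MNT01] and [Fre06].

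3. Does every cyclotomic family satisfy $\rho\ge1+1/\varphi(k)$? Equality occurs for $k=8$ and $k=32$.

## 2 Preliminaries

### 2.1 Families of abelian varieties

A bar over a polynomial denotes complex conjugation of its coefficients. Given a family as in Definition 1, put $K=\mathbb Q(\sqrt{-D})$ and $\pi=(t+y\sqrt{-D})/2\in K[x]$. Then
$$
t=\pi+\bar\pi,\qquad q=\pi\bar\pi,\qquad q+1-t=(\pi-1)(\bar\pi-1).
$$
Freeman [Fre08] used this point of view to define families in higher dimension. We again keep only the conditions that we need.

**Definition 3.** Let $K$ be a CM field of degree $2g$. A *family of dimension $g$* with embedding degree $k$ consists of a nonconstant $\pi\in K[x]$ and an irreducible $r\in\mathbb Q[x]$ such that:

1. $q=\pi\bar\pi$ lies in $\mathbb Q[x]$ and takes an integer value at some rational number;
2. $r$ divides both $N_{K/\mathbb Q}(\pi-1)$ and $\Phi_k(q)$;
3. $\pi$ and $\bar\pi$ are coprime.

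Its $\rho$-value is $g\deg q/\deg r$. The terms *ideal* and *circular* are defined as before.

For $g=1$ this is equivalent to Definition 1. Throughout, we write $n=\deg\pi$, so that $\deg q=2n$.

### 2.2 Sums of roots of unity

Let $\xi$ be a real primitive Dirichlet character, possibly trivial, of conductor $\mathfrak f$. Let $w$ be a root of unity of order $m$. We write $A(\xi,w)$ for the average of $\xi(a)w^a$ over $a\in(\mathbb Z/M)^\times$, where $M$ is any common multiple of $\mathfrak f$ and $m$. This does not depend on $M$. We use the standard evaluation of Gauss sums.

**Lemma 1** ([MV07, Chapter 9]). *If $\mathfrak f\nmid m$ then $A(\xi,w)=0$. If $\mathfrak f\mid m$ then*
$$
A(\xi,w)=\pm\,\mu(m/\mathfrak f)\,\xi(m/\mathfrak f)\,\frac{\sqrt{\xi(-1)\mathfrak f}}{\varphi(m)} .
$$
*In particular, $A(\xi,w)$ is real for even $\xi$ and purely imaginary for odd $\xi$. It is nonzero exactly when $m/\mathfrak f$ is a squarefree integer coprime to $\mathfrak f$.*

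For an imaginary quadratic field $K$, we write $-\Delta$ for its field discriminant and $\psi$ for its character, which is odd and has conductor $\Delta$.

**Lemma 2.** *Let $T$ be the sum of the conjugates of $w$ over $K$.*

1. *If $K\not\subset\mathbb Q(w)$, these conjugates are all the primitive $m$-th roots of unity, and $T=\mu(m)$.*
2. *If $K\subset\mathbb Q(w)$, then $T=(\mu(m)+\delta\sqrt{-\Delta})/2$ with $\delta\in\{0,\pm1\}$.*

*Consequently $|\operatorname{Re}T|\le1$, and $|T|\le1$ if $\Delta\in\{3,4\}$.*

*Proof.* The first part is clear. In the second, $T=\frac12\sum_{a\in(\mathbb Z/m)^\times}(1+\psi(a))w^a$, and we apply Lemma 1. For the last claim, note that if $\Delta=4$ and $K\subset\mathbb Q(w)$, then $4\mid m$ and so $\mu(m)=0$. ∎

## 3 Traces of ideal circular families

In this section the dimension $g$ is arbitrary. We let $f\in\mathbb C[x]$ denote the image of $\pi$ under an embedding $K\to\mathbb C$, and we put $F=f-1$. Since $K$ is a CM field, $f\bar f=q$.

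**Proposition 1.** *In an ideal circular family, the roots of $r$ lie on a circle $|x-x_0|=R$ with $x_0$ real. Written as a polynomial in $z=(x-x_0)/R$, every image $f$ of $\pi$ satisfies*
$$
f(z)+\bar f(z)=z^n+1\qquad\text{and}\qquad z^nf(1/z)=f(z).
$$

We first record some properties of all ideal families.

**Lemma 3.** *In an ideal family the following hold.*

1. *The polynomial $r$ is a constant multiple of $N_{K/\mathbb Q}(\pi-1)$. Each $F$ has $n$ distinct roots, and the polynomials $F$ for two different embeddings have no common root.*
2. *At each root of $F$, the value of $\bar f$ is a primitive $k$-th root of unity different from $1$. At each root of $\bar F$ we have $|f|=1$.*
3. *The polynomials $1,f,\bar f$ are linearly independent over $\mathbb C$. In particular $n\ge2$.*

*Proof.* The norm of $\pi-1$ is the product of the $2g$ polynomials $F$, and has degree $2gn=\deg r$. As $r$ divides it and has simple roots, the first part follows.

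At a root $\alpha$ of $F$ we have $\bar f(\alpha)=q(\alpha)$, which is a root $\zeta$ of $\Phi_k$. Moreover $\zeta\ne1$ because $\bar F(\alpha)\ne0$. Exchanging $f$ and $\bar f$ completes the second part.

Suppose that $1,f,\bar f$ are dependent. Then $1$ and the real and imaginary parts of $f$ are dependent over $\mathbb R$. Hence $\bar\omega f-\omega\bar f=i\gamma$ for some $\omega\in\mathbb C^\times$ and $\gamma\in\mathbb R$. Evaluating at $\alpha$ gives $\bar\omega-\omega\zeta=i\gamma$. So $\omega\zeta$ has the same real part and the same absolute value as $\omega$. Since $\zeta\neq1$, this forces $\omega\zeta=\bar\omega$, and so $\gamma=0$. Then $f$ and $\bar f$ are proportional, although they are coprime and nonconstant. ∎

*Proof of Proposition 1.* By Lemma 3, $r$ has at least four roots. None is real, since a real root of $F$ would be a root of $\bar F$. The circle or line containing the roots is therefore unique, stable under conjugation, and not the real axis. So it is a vertical line or a circle with real center.

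Suppose it is a vertical line. After a real translation it is the imaginary axis. Put $G^\dagger(x)=\bar G(-x)$, so that $G^\dagger(x)=\overline{G(x)}$ on this axis. Then $F^\dagger$ has the same roots as $F$, so $F^\dagger=\eta F$ with $\eta\ne0$, and
$$
ff^\dagger-1=F\cdot(1+\eta f).
$$
By Lemma 3, the left side vanishes at the $n$ roots of $\bar F$, while $F$ does not. Thus $1+\eta f$ is a constant multiple of $\bar f-1$, contrary to Lemma 3(3).

So the roots lie on a circle with real center, which is $|z|=1$ in the variable $z$. For $\deg G\le n$ we now put $G^\dagger(z)=z^n\bar G(1/z)$, so that $G^\dagger(z)=z^n\overline{G(z)}$ on the circle. Again $F^\dagger=\eta F$, where $|\eta|=1$. Hence $f^\dagger=z^n+\eta F$, and
$$
ff^\dagger-z^n=F\cdot(z^n+\eta f).
$$
The left side vanishes at the roots of $\bar F$. Comparing degrees gives a constant $\kappa$ such that
$$
z^n+\eta f=\kappa(\bar f-1). \tag{2}
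$$
Subtracting the conjugate of (2) from (2), we find
$$
(\eta+\bar\kappa)f-(\bar\eta+\kappa)\bar f=\bar\kappa-\kappa .
$$
By Lemma 3(3), $\kappa$ is real and $\eta=-\kappa$. Thus $\eta=\pm1$, and (2) becomes $f+\bar f=1-\eta z^n$. It follows that
$$
z^n\bar f(1/z)=z^n+\eta(f-1)=-\eta\bar f(z).
$$
If $\eta=1$, then $z=1$ is a root of $\bar f$ and hence also of $f$, contrary to coprimality. So $\eta=-1$, which gives both identities. ∎

**Proposition 2.** *There is no ideal circular family of dimension $g\ge2$.*

*Proof.* By Proposition 1, $F\bar F=q-z^n$ is the same polynomial for every embedding. If $g\ge2$, this contradicts Lemma 3(1). ∎

## 4 Ideal circular families of elliptic curves

From now on $g=1$, and we view $K=\mathbb Q(\sqrt{-D})$ as a subfield of $\mathbb C$. In this section we prove the following classification.

**Proposition 3.** *Every ideal circular family has $k=12$ and $D=3$. Up to a constant factor in $r$, it is obtained from (1) by a substitution $x\mapsto a(x-x_0)^d$ with $a\in\mathbb Q^\times$, $x_0\in\mathbb Q$ and $d\ge1$.*

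Call an ideal circular family *reduced* if its circle is centered at $0$ and $\pi$ is not a polynomial in $x^d$ for any $d>1$. Lemma 4 passes to reduced families. Lemmas 5 and 6 use the first two power sums of the roots of $\pi-1$ to show that $n=2$. Lemma 7 then treats this case.

**Lemma 4.** *Every ideal circular family is obtained from a reduced one by a substitution $x\mapsto(x-x_0)^d$ with $x_0\in\mathbb Q$. In a reduced family, $R^n$ and $R^2$ are rational.*

*Proof.* By Proposition 1, $t=1+R^{-n}(x-x_0)^n$. Since $t\in\mathbb Q[x]$, both $R^n$ and $x_0$ are rational. Translate so that $x_0=0$, and write $\pi=\pi_0(x^d)$ with $d$ maximal. Then $r$ is a constant multiple of $r_0(x^d)$, where $r_0=(\pi_0-1)(\bar\pi_0-1)$. So $r_0$ is irreducible, and its roots are the $d$-th powers of those of $r$. The other conditions of Definition 3 pass directly to $(\pi_0,r_0)$, which is therefore a reduced family.

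Now let $\pi=\sum a_jx^j$ be reduced. Proposition 1 gives $a_jR^j=a_{n-j}R^{n-j}$. Hence $R^{2j}\in K\cap\mathbb R=\mathbb Q$ whenever $a_j\neq0$. These indices $j$ have greatest common divisor $1$, so $R^2\in\mathbb Q$. ∎

We fix a reduced family and write $f(z)=\pi(Rz)$. Let $S$ be the set of roots of $F=f-1$. For $z\in S$ we have $z^n=\bar f(z)$, so by Lemma 3
$$
z^n\text{ is a primitive $k$-th root of unity for all } z\in S. \tag{3}
$$
By Proposition 1,
$$
f=\lambda(z^n+1)+i\sum_{0<j<n}b_jz^j,\qquad \lambda\in K,\quad\lambda+\bar\lambda=1,\quad b_j\in\mathbb R .
$$
Put $h=|\lambda|^2$ and $\nu=i\bar\lambda/|\lambda|$. Then $\nu^2=-\bar\lambda/\lambda\in K$, and
$$
F/\lambda=z^n+\nu\sum_{0<j<n}\frac{b_j}{|\lambda|}z^j+\nu^2,\qquad |\operatorname{Im}\nu|=\frac1{2\sqrt h}. \tag{4}
$$
Up to sign, $\nu^2$ is the product of the elements of $S$, so it is a root of unity. As $\nu$ is not real, $\nu^2$ has order $2,3,4$ or $6$. Correspondingly $1/h=4,3,2$ or $1$.

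Let $P_j$ be the sum of the $j$-th powers of the elements of $S$. By (4), $P_1=s\nu$ for a real number $s$.

**Lemma 5.** *The sets $S$ and $-S$ are disjoint, and $s^2$ is a positive integer.*

*Proof.* Since $r$ is irreducible over $\mathbb Q$, the polynomial $\pi-1$ is irreducible over $K$. Let $\chi$ be the character of $\mathbb Q(R)$, which is even and possibly trivial. Fix $z\in S$, of order $N$. Let $\Gamma=(\mathbb Z/M)^\times$, where $M$ is an even common multiple of $N$ and the conductors of $\chi$ and $\psi$. The roots of $\pi-1$ are the conjugates of $Rz$ over $K$, so
$$
S=\{\chi(a)z^a: a\in\Gamma,\ \psi(a)=1\},\qquad P_1=n\big(A(\chi,z)+A(\chi\psi,z)\big). \tag{5}
$$
Here $\chi\psi$ stands for the associated primitive character.

The set $S$ is not stable under multiplication by a root of unity $\eta\ne1$. Otherwise $F$ would be unchanged when its variable is multiplied by $\eta$, since its roots and its nonzero constant term are unchanged. The family would then not be reduced. This has two consequences.

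* We have $-z\notin S$, since otherwise (5) gives $-S=S$. As $z$ was arbitrary, $S\cap(-S)=\emptyset$.
* No square of an odd prime $p$ divides $N$. Otherwise take $a=b^2$ in (5), with $b\equiv1+N/p\pmod N$. This gives $\eta z\in S$ for a primitive $p$-th root of unity $\eta$. The powers of $a$ give the same for every $p$-th root of unity. By (5), $S$ is then stable under these roots of unity.

Let $H=\{a\in\Gamma:z^a=\pm z\}$, and let $\varepsilon(a)=z^{a-1}$, a character of $H$. Since $-z\notin S$, the character $\chi\varepsilon$ is trivial on $H\cap\ker\psi$. So it equals $1$ or $\psi$ on $H$. In other words, some $\xi\in\{\chi,\chi\psi\}$ restricts to $\varepsilon$ on $H$.

Let $\mathfrak f$ be the conductor of $\xi$. We have $\xi(a)=1$ for $a\equiv1\pmod N$, so $\mathfrak f\mid N$. If $4\mid N$, then $\xi(a)=-1$ for $a\equiv1+N/2\pmod N$, so $N/\mathfrak f$ is odd. Since the odd part of $N$ is squarefree, in all cases $N/\mathfrak f$ is squarefree and coprime to $\mathfrak f$. By Lemma 1, $A(\xi,z)\ne0$. One summand of $P_1$ in (5) is real and the other is purely imaginary, so $P_1\ne0$.

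Finally, $s^2=|P_1|^2$ is an algebraic integer. It is rational because $RP_1\in K$ and $R^2\in\mathbb Q$. ∎

**Lemma 6.** *A reduced family has $n=2$.*

*Proof.* Suppose that $n\ge3$. We first show that $s^2=1$.

Let $e_2$ be the second elementary symmetric function of $S$. Since $n\ge3$, equation (4) gives $e_2\in\nu\mathbb R$. From $P_2=s^2\nu^2-2e_2$ we obtain
$$
\operatorname{Im}(\bar\nu P_2)=s^2\operatorname{Im}\nu. \tag{6}
$$
By Lemma 5 and (5), the squares of the elements of $S$ are distinct and form a full set of conjugates over $K$. So Lemma 2 applies to $P_2$.

If $\nu=\pm i$, then (6) gives $s^2=|\operatorname{Re}P_2|\le1$. Otherwise $\nu^2\in K$ has order $3$, $4$ or $6$, so $\Delta\in\{3,4\}$ and $|P_2|\le1$. Then (4) and (6) give $s^2\le2\sqrt h\,|P_2|\le2$. If $s^2=2$, then $|P_2|=1$. But in that case $P_2/2=\nu^2-e_2$ is an algebraic integer in $K$ of norm $1/4$, which is impossible. Hence $s^2=1$.

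Now $R\nu=\pm RP_1$ lies in $K$. So $\nu^{-1}S$ is the set of conjugates over $K$ of a root of unity, say of order $m$, and its sum is $\pm1$. By Lemma 2, it consists of all primitive $m$-th roots of unity, and $m$ is squarefree. Replacing $\nu$ by $-\nu$ if necessary, we may take $m$ odd. Thus
$$
F/\lambda=\nu^n\Phi_m(z/\nu),\qquad n=\varphi(m).
$$
Write $\Phi_m(X)=\sum c_jX^j$. By (4), $c_j\nu^{n-j-1}$ is real for $0<j<n$. Since $\nu$ is not real, no two consecutive terms of $c_1,\dots,c_{n-1}$ are both nonzero.

Let $p\ge3$ be the least prime factor of $m$. Every divisor of $m$ other than $1$ and $p$ is at least $p+2$. Therefore
$$
\Phi_m(X)=\prod_{d\mid m}(1-X^d)^{\mu(m/d)}\equiv\left(\frac{1-X}{1-X^p}\right)^{\mu(m)}\pmod{X^{p+2}} .
$$
If $\mu(m)=-1$, then $c_1=c_2=1$, and $2<n$. If $\mu(m)=1$, then $c_p=1$ and $c_{p+1}=-1$. In this case $m$ has a second prime factor, so $n\ge(p-1)(p+1)>p+1$. Both cases give a contradiction. ∎

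**Lemma 7.** *A reduced family with $n=2$ has $k=12$ and $D=3$. Up to a constant factor in $r$, it is obtained from (1) by scaling $x$ by a rational number.*

*Proof.* By (4),
$$
F=\lambda(z^2-s\nu z+\nu^2),\qquad f=\lambda(z^2-s\nu z+1).
$$
So $S=\{\nu w,\nu w^{-1}\}$, where $w$ is a root of unity with $w+w^{-1}=s$. The two roots are distinct, so Lemma 5 gives $s^2=1,2$ or $3$. Correspondingly $w^2$ has order $3,4$ or $6$. Put $\sigma=-s(\nu+\bar\nu)$, so that $\sigma^2=s^2(4-1/h)$. Then
$$
t=z^2+1,\qquad q/h=(z^2+1)^2+\sigma z(z^2+1)+s^2z^2. \tag{7}
$$

Suppose that $\nu^2=-1$. (This case also follows from [Oka16].) Then $4q=t^2+s^2(t-1)$. At a rational point where $q$ is an integer, $t$ is a rational root of a monic integer polynomial, and hence an integer. But then $t^2+s^2(t-1)$ is odd if $s^2\in\{1,3\}$, and equals $(t+1)^2-3$ if $s^2=2$. It is never divisible by $4$, a contradiction.

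So $\nu^2$ and $w^2$ both have order $3$, $4$ or $6$. By (3), the two distinct numbers $\nu^2w^{\pm2}$ have the same order $k$. If $\nu^2$ and $w^2$ generated the same quadratic field, one of these numbers would be $\pm1$, which is the only root of unity of its order. Hence exactly one of $\nu^2,w^2$ has order $4$, and $k=12$.

The coefficient of $x$ in $q$ is $h\sigma/R$, so $\sigma/R$ is rational. As $\sigma^2$ is a nonzero rational number, $v=z/\sigma$ is a rational multiple of $x$. Substituting $z=\sigma v$ in (7) gives the four cases of Table 1.

**Table 1.** The remaining cases with $n=2$.

| $1/h$ | $s^2$ | $D$ | $t$ | $q/h$ |
|---|---|---|---|---|
| $2$ | $1$ | $1$ | $2v^2+1$ | $4v^4+4v^3+6v^2+2v+1$ |
| $2$ | $3$ | $1$ | $6v^2+1$ | $36v^4+36v^3+30v^2+6v+1$ |
| $3$ | $2$ | $3$ | $2v^2+1$ | $4v^4+4v^3+8v^2+2v+1$ |
| $1$ | $2$ | $3$ | $6v^2+1$ | $36v^4+36v^3+24v^2+6v+1$ |

In the first three rows let $p=1/h$, and let $v\in\mathbb Q$. If $v$ is $p$-integral, then $q/h$ is a $p$-adic unit, because the quartic has no root modulo $p$. If $v$ is not $p$-integral, the leading term has negative valuation, strictly smaller than that of every other term. In both cases $q$ is not $p$-integral, contrary to Definition 1. The last row is (1). ∎

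*Proof of Proposition 3.* By Lemma 4 the family comes from a reduced one. This has $n=2$ by Lemma 6, and is identified by Lemma 7. ∎

**Proposition 4.** *No cyclotomic family is ideal.*

*Proof.* An ideal cyclotomic family would be as in Proposition 3. The roots of $r$ would then lie on the circle $|a(x-x_0)^d|^2=1/6$. There are at least four of them, so this circle would be the unit circle. This requires $a^2=1/6$, which has no rational solution. ∎

**Example 1.** Condition 4 of Definition 1 cannot be dropped from Proposition 4. The polynomials $t=x^2+1$, $r=\Phi_{12}$ and $q=(x^4+3x^2+1)/4$ satisfy the other three conditions with $k=6$ and $D=1$. They are the case $\nu^2=-1$, $s^2=1$ above.

## 5 Lower bounds for cyclotomic families

Proposition 4 by itself gives a gap between $\rho$ and $1$ that shrinks as $N$ grows. In this section we obtain a gap that depends only on $k$.

**Proposition 5.** *Every cyclotomic family with embedding degree $k$ satisfies*
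$$
\rho\ \ge\ \min\left\{\frac32,\ 1+\frac{2}{\varphi(\operatorname{lcm}(6,k,\Delta))}\right\} \tag{8}
$$
*and*
$$
\rho\ \ge\ 1+\frac{2}{\varphi(\operatorname{lcm}(120,k))}\ \ge\ 1+\frac1{16\,\varphi(k)} . \tag{9}
$$

Lemma 8 bounds $N$ in terms of $k$ and $D$. Lemma 9 then deals with large prime factors of $D$. We put $L=\operatorname{lcm}(2,k,\Delta)$.

The first step compares $\pi$ with its rotation by a root of unity, a familiar device in the study of torsion points on curves (see [BS02]). For monomial $t-1$, a related reduction appears in [Oka12].

**Lemma 8.** *Suppose there is a cyclotomic family with $\rho<3/2$. Then $k\ge2$, and there is a family with the same $k$ and $D$, with no larger $\rho$-value, and with $r=\Phi_N$ where $L\mid N\mid\operatorname{lcm}(3,L)$.*

*Proof.* Let $r=\Phi_N$, so that $n<\frac34\varphi(N)$. Replacing $x$ by $-x$ if necessary, we may assume that $N$ is even. At a root $\alpha$ of $r$ we have
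$$
\{\pi(\alpha),\bar\pi(\alpha)\}=\{1,\zeta\},\qquad y(\alpha)\sqrt{-D}=\pm(1-\zeta), \tag{10}
$$
where $\zeta=q(\alpha)$ has order $k$. If $k=1$, then $\pi-1$ has $\varphi(N)>n$ roots, which is impossible. So $k\ge2$, and (10) shows that $\mathbb Q(\alpha)$ contains $\sqrt{-D}$ as well as $\zeta$. Hence $L\mid N$.

Suppose that $N\nmid\operatorname{lcm}(3,L)$. Since $L$ is even, there is a prime $p\mid N/L$ such that $p^2\mid N$ or $p\ge5$. Fix a primitive $p$-th root of unity $\eta$.

If $\alpha$ and $\eta\alpha$ are both roots of $r$, then $\eta\alpha=\alpha^a$ with $a\equiv1\pmod{N/p}$. Since $L\mid N/p$, the automorphism $\alpha\mapsto\alpha^a$ fixes $K$ and $\zeta$. So $\pi(\eta\alpha)=\pi(\alpha)$ by (10). The number of such $\alpha$ is $\varphi(N)$ if $p^2\mid N$. Otherwise it is $\frac{p-2}{p-1}\varphi(N)\ge\frac34\varphi(N)$. In both cases it exceeds $n$, so $\pi(\eta x)=\pi(x)$.

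Thus $\pi=\pi_0(x^p)$. Since $\alpha^p$ has order $N/p$, the pair $(\pi_0,\Phi_{N/p})$ is a family with the same $k$ and $D$. Its $\rho$-value is $2n/(p\,\varphi(N/p))\le2n/\varphi(N)$. We repeat this step until $N\mid\operatorname{lcm}(3,L)$. ∎

The second step expands a Gauss sum modulo $p$, as in Stickelberger's congruence, and counts the zeros of a derivative.

**Lemma 9.** *If a prime $p\ge7$ divides $D$ but not $k$, then every cyclotomic family with these parameters has*
$$
\rho\ge\frac32-\frac2{p-1}\ge\frac76 .
$$

*Proof.* We may assume that $\rho<3/2$ and that $N$ is as in Lemma 8. Then $k\ge2$, and $N=pM$ with $p\nmid M$ and $k\mid M$. Put $\ell=(p-1)/2$ and $Y=Dy$, and let $\alpha$ be a root of $\Phi_N$.

By (10), $Y(\alpha)^2=-D(1-\zeta)^2$. So $Y(\alpha)$ lies in the ring of integers $\mathbb Z[\alpha]$. Since $\deg Y\le n<\varphi(N)$, we get $Y\in\mathbb Z[x]$.

Let $G(X)=\sum_{a=1}^{p-1}\left(\frac ap\right)X^a$, so that $G(\alpha^M)^2=\pm p$. Then
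$$
\beta=Y(\alpha)/G(\alpha^M)=\pm(1-\zeta)\sqrt{\pm D/p}
$$
is an algebraic integer whose norm is prime to $p$. The square root lies in $\mathbb Q(\alpha)$ and generates a field of conductor prime to $p$, so it lies in $\mathbb Q(\alpha^p)$. So does $\zeta$. Hence $\beta=B(\alpha^p)$ for some $B\in\mathbb Z[x]$, and
$$
Y(x)\equiv G(x^M)B(x^p)\pmod{\Phi_N}\qquad\text{in }\mathbb Z[x]. \tag{11}
$$

We now reduce modulo $p$. Write $E$ for the reduction of $\Phi_M$, which has simple roots. The reduction of $\Phi_N$ is $E^{p-1}$. Let $\omega\in\overline{\mathbb F}_p$ be a root of $E$. Then $B(\omega^p)\neq0$, since the norm of $\beta$ is prime to $p$. With $\partial=x\,d/dx$, equation (11) and Euler's criterion give
$$
(\partial^jY)(\omega)=B(\omega^p)\,M^j\sum_{a=1}^{p-1}a^{\ell+j}\qquad(0\le j\le p-2).
$$
The right side is nonzero for $j=\ell$, and zero for all other $j$ in this range.

Let $u=-\sum_{j=1}^{p-1}(1-x/\omega)^j/j$. This is a local parameter at $\omega$, and $\partial u=1-(1-x/\omega)^{p-1}$. So for $j\le p-2$, the coefficient of $u^j$ in the expansion of $Y$ is $(\partial^jY)(\omega)/j!$. Therefore
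$$
Y=Cu^\ell\big(1+O(u^\ell)\big),\qquad C\ne0. \tag{12}
$$
Such an expansion holds at every root of $E$. Hence $Y=E^\ell W$ in $\mathbb F_p[x]$, where $W$ is coprime to $E$ and $\deg W\le n-\ell\varphi(M)$.

Consider the rational function $H=E/W^2=E^p/Y^2$. Since $(E/u)^p$ is a nonzero constant modulo $u^p$, equation (12) gives $H=C'u+O(u^{\ell+1})$ with $C'\neq0$. So $\partial^2H$ vanishes to order at least $\ell-1$ at $\omega$. It follows that $E^{\ell-1}$ divides the polynomial
$$
V=W^4\,\partial^2H=W^2\,\partial^2E-4W\,\partial W\,\partial E+E\big(6(\partial W)^2-2W\,\partial^2W\big).
$$
Moreover $V\ne0$. Indeed, $\partial^p=\partial$ on $\mathbb F_p(x)$, so $\partial^2H=0$ would imply $\partial H=0$, whereas $(\partial H)(\omega)=C'$. Comparing degrees,
$$
(\ell-1)\varphi(M)\le\deg V\le\varphi(M)+2\big(n-\ell\varphi(M)\big).
$$
Thus $2n\ge(3\ell-2)\varphi(M)$. Dividing by $\varphi(N)=2\ell\varphi(M)$ gives $\rho\ge\frac32-\frac1\ell$. ∎

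*Proof of Proposition 5.* For (8), we may assume that $\rho<3/2$ and that $N$ is as in Lemma 8. Both $\deg q$ and $\varphi(N)$ are even, so Proposition 4 gives $\deg q\ge\varphi(N)+2$. Since $N$ divides $\operatorname{lcm}(6,k,\Delta)$, this proves (8).

For (9), note that $32\le\varphi(\operatorname{lcm}(120,k))\le32\,\varphi(k)$. The upper bound gives the second inequality. By the lower bound, the first inequality holds whenever $\rho\ge7/6$. If $\rho<7/6$, then by Lemma 9 every prime factor of $D$ divides $30k$. Hence $\Delta$ divides $\operatorname{lcm}(120,k)$, and (9) follows from (8). ∎

**Example 2.** The order of magnitude in (9) is correct. For $k=3^a$ with $a\ge2$, the construction of [BLS02] gives the family
$$
t=x+1,\qquad r=\Phi_k,\qquad q=\tfrac13(x-1)^2\Phi_k+x,\qquad y=\tfrac13(x-1)(2x^{k/3}+1)
$$
with $D=3$. Here $q(1)=1$, and $q$ is irreducible because $3q(x+1)$ is an Eisenstein polynomial at $3$. The $\rho$-value is $1+2/\varphi(k)$, so equality holds in (8).

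**Example 3.** Table 2 lists the bound (8) for $D=3$ and several embedding degrees. Each entry is the $\rho$-value of the corresponding family in [FST10, Construction 6.6]. These families therefore have the least $\rho$-value among all cyclotomic families with $D=3$ and the same $k$, whatever the choice of $N$ and $t$.

**Table 2.** The least $\rho$-value of a cyclotomic family with $D=3$.

| $k$ | $8$ | $9$ | $12$ | $24$ | $27$ | $32$ | $48$ |
|---|---|---|---|---|---|---|---|
| $\rho$ | $5/4$ | $4/3$ | $3/2$ | $5/4$ | $10/9$ | $17/16$ | $9/8$ |
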